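\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\varepsilon}

\title{The number of traveling pulses of the FitzHugh--Nagumo equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FitzHugh--Nagumo equation is the standard model of a signal traveling along a nerve fiber. When recovery is slow it is known to carry a fast and a slow pulse, but the total number of its pulses has not been determined. We settle this question for every threshold $0<a<1/2$, every decay rate $\gamma$ in the monostable range, and every sufficiently small recovery rate. For an explicit function $\gamma_0(a)$, the two known pulses are the only ones if $\gamma\le\gamma_0(a)$, whereas for $\gamma>\gamma_0(a)$ there is a pulse with $n$ humps for every $n$. The second alternative always holds when $a<a_0\approx0.424$, although the rest state has only real spatial eigenvalues.
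\end{abstract}

\section{Introduction}

A nerve fiber, a strip of heart muscle and a layer of reacting chemicals can all answer a local stimulus with a wave of excitation. The wave keeps its shape as it moves, and the medium returns to rest behind it. Such a traveling pulse is the unit of signaling in an excitable medium, so a basic question about any model is how many different pulses it can carry.

We study this question for the equation of FitzHugh (1961) and Nagumo, Arimoto and Yoshizawa (1962),
\begin{equation}\label{pde}
u_t=u_{xx}+f(u)-w,\qquad w_t=\ep(u-\gamma w),\qquad f(u)=u(1-u)(u-a),
\end{equation}
with $\ep>0$ small. Throughout the paper
\begin{equation}\label{range}
0<a<\tfrac12,\qquad 0\le\gamma<\frac1\nu,\qquad\text{where }\ \nu=\frac{(1-a)^2}{4}.
\end{equation}
The condition on $\gamma$ says that $(0,0)$ is the only constant steady state. A wave depending on $\xi=x+ct$, with $c>0$, solves
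\begin{equation}\label{ode}
u'=v,\qquad v'=cv-f(u)+w,\qquad w'=\delta(u-\gamma w),\qquad \delta=\ep/c .
\end{equation}
A \emph{pulse} is a nonzero solution of \eqref{ode} that tends to $0$ as $\xi\to\pm\infty$; translates are identified. It is an \emph{$n$-pulse} if the set $\{u>a\}$ has $n$ components.

The study of these waves goes back to McKean (1970). For small $\ep$, Hastings (1976, 1982) and Carpenter (1977) found a fast pulse, with speed near
\[
c_*=(1-2a)/\sqrt2,
\]
and a slow pulse, with speed near $0$. The fast pulse is stable (Jones, 1984; Yanagida, 1985) and locally unique (Jones, Kopell and Langer, 1991). The slow pulse is unstable (Flores, 1991). Pulses with several humps are known when the origin is a saddle-focus (Evans, Fenichel and Feroe, 1982; Hastings, 1982), and when $a$ and $\ep$ tend to zero together (Carter and Sandstede, 2018). Multiple fronts are known in the bistable case (Deng, 1991). None of these mechanisms is available when $a$ and $\gamma$ are fixed as in \eqref{range} and $\ep\to0$.

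The work closest to ours is that of Krupa, Sandstede and Szmolyan (1997). They joined the fast and slow branches for $a$ near $1/2$. They also proved that \eqref{ode} has inclination-flip points, and offered this as evidence that $n$-pulses exist for every $n$. The idea that a twisted pulse can generate multiple pulses without oscillating tails belongs to that paper and to Yanagida (1987). As far as we know, it has remained open whether these $n$-pulses exist for a given $(a,\gamma)$, and also whether, away from the two singular orbits, the equation can have further pulses.

To state the answer, define $\theta>0$, $\chi=\cosh\theta$ and $\psi=\sinh\theta$ by
\begin{equation}\label{theta}
\chi^2=\frac{2(1+a)^2}{(1-2a)(2-a)},
\end{equation}
and put
\begin{equation}\label{gamma0}
\gamma_0(a)=\frac{3}{1-a+a^2}\left[\frac{7\chi^2-4}{2\psi^2}+\frac{\chi(\chi^2+2)}{2\theta\psi}-\frac{3\theta\chi\psi^2}{\psi(\chi^2+2)-3\theta\chi}\right].
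\end{equation}

\begin{thm}\label{thm1}
Assume \eqref{range}. There is $\ep_0=\ep_0(a,\gamma)>0$ such that the following holds for every $\ep\in(0,\ep_0)$.
\begin{enumerate}[(i)]
\item If $\gamma\le\gamma_0(a)$, then \eqref{pde} has exactly two pulses.
\item If $\gamma>\gamma_0(a)$, then \eqref{pde} has an $n$-pulse for every $n\ge1$.
\end{enumerate}
The function $\gamma_0$ has exactly one zero $a_0$ in $(0,1/2)$. It is negative for $a<a_0$ and positive for $a>a_0$.
\end{thm}

Numerically $a_0\approx0.424$; this value is not used in the proofs. For $\gamma=0$ there are thus exactly two pulses if $a\ge a_0$, and infinitely many if $a<a_0$. Note that $\ep_0$ does not depend on $n$. We do not estimate $\ep_0$, and we make no claim about stability.

The next theorem describes the pulses. Let $U$ be the positive homoclinic solution of $U''+f(U)=0$, and let $\rho=\int U^2/\int U'^2$.

\begin{thm}\label{thm2}
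Assume \eqref{range} and let $0<\ep<\ep_0$.
\begin{enumerate}[(i)]
\item There are exactly two $1$-pulses. Their speeds are $c_f=c_*+O(\ep)$ and $c_s=\sqrt{\rho\ep}+O(\ep)$.
\item Every other pulse has $\sqrt{\ep/\nu}\le c<c_s$.
\item The $n$-pulses of Theorem~\ref{thm1}(ii) can be chosen with $c=c_s-O(\ep)$, uniformly in $n$.
\item Every pulse satisfies $-1<u<1$ and $w>0$, and at its speed the three eigenvalues at the origin are real.
\end{enumerate}
\end{thm}

The proofs rest on the positivity of $w$, which implies that a later hump starts with more inhibitor than the first. For a fast wave this prevents a later hump from ending at rest. For a slow wave the effect depends on whether a certain ratio $R(w)$ of two integrals increases or decreases.

Section~\ref{sec:apriori} proves the positivity of $w$ and a priori bounds. Section~\ref{sec:layer} treats the equation with $w$ frozen, and Section~\ref{sec:ratio} analyzes $R$. Section~\ref{sec:passage} collects estimates near the slow manifolds. We count fast pulses in Section~\ref{sec:fast}, slow pulses in Section~\ref{sec:slow}, and construct the $n$-pulses in Section~\ref{sec:npulses}.

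The letters $b$ and $C$ denote small and large positive constants that do not depend on $\ep$, $c$ or the orbit. The symbol $o(1)$ refers to $\ep\to0$ and is uniform in the same sense.

\section{Positivity of $w$}\label{sec:apriori}

The linearization of \eqref{ode} at the origin has characteristic polynomial
\[
p(\lambda)=(\lambda+\delta\gamma)(\lambda^2-c\lambda-a)-\delta .
\]
The imaginary part of $p(i\omega)$ vanishes only at $\omega=0$, and $p(0)=-\delta(1+a\gamma)\neq0$. Hence every pulse decays exponentially. We first show, by a classical energy argument, that $\delta$ is small whenever $\ep$ is.

\begin{lem}\label{lem:speed}
Every pulse satisfies $c^2\ge\ep/\nu$. In particular $\delta\le\nu c$ and $\delta\le\sqrt{\nu\ep}$.
\end{lem}

\begin{proof}
The third equation gives $\int w(u-\gamma w)=0$. Multiply the second equation by $v$ and by $u$, and integrate. Since $uf(u)\le\nu u^2$, we obtain
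\begin{align*}
c\int v^2&=\delta\int(u-\gamma w)^2,\\
\int v^2&=\int uf(u)-\gamma\int w^2\le\nu\int(u-\gamma w)^2-\gamma(1-\nu\gamma)\int w^2 .
\end{align*}
Therefore $\delta\le\nu c$.
\end{proof}

In the next lemma we split the linear part along its real eigenvalues and use the sign of the nonlinear remainder. This way of proving that the inhibitor is positive was used for systems with a diffusing inhibitor by Chen and Choi (2015) and by Choi and Lee (2019).

\begin{lem}\label{lem:positive}
Let $\ep$ be small. At the speed of any pulse the roots of $p$ are real, and
\[
-1<u<1,\qquad 0<w<2,\qquad |v|\le C,\qquad c<c_*,\qquad \max u>a .
\]
\end{lem}

\begin{proof}
Put $\lambda_0=-\delta(\gamma+2/a)$. By Lemma~\ref{lem:speed}, $\lambda_0^2+c|\lambda_0|=O(\ep)$, so $p(\lambda_0)>0$. As $p(0)<0$, the roots are $\lambda>0>-\mu_1>-\mu_2$.

Let $g(u)=f(u)+au=u^2(1+a-u)$. Eliminating $u$ from the linear terms gives
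\[
(\lambda-\partial)(\partial+\mu_1)(\partial+\mu_2)w=\delta g(u).
\]
Each factor has a positive inverse on bounded functions. Hence $w=\mathcal G*g(u)$ with $\mathcal G>0$ and $\int\mathcal G=(1+a\gamma)^{-1}\le1$.

Since $\int u=\gamma\int w$ and $u\not\equiv 0$, the function $u$ cannot be everywhere nonpositive: otherwise $g(u)\ge0$, so $w>0$ and $\int u\ge0$. Let $M=\max u>0$. At a maximum point, $w\le f(M)$. If $M>1+a$, the convolution formula gives $w\ge g(M)>f(M)$, which is impossible. Thus $g(u)\ge0$ and $w>0$. Now $f(M)>0$, so $a<M<1$.

Suppose $L=\min u<0$. At a minimum point,
\[
g(L)<f(L)\le w\le\max\{g(L),3/2\}.
\]
Hence $f(L)\le3/2$, and so $L>-1$. In all cases $g(u)\le3/2$, which gives $w<2$.

The unstable eigenvector is $(1,\lambda,\delta/(\lambda+\delta\gamma))$. As $w>0$, the pulse leaves the origin along a positive multiple of it. Put $\zeta=v-u(1-u)/\sqrt2$. A direct calculation shows that
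\begin{equation}\label{barrier}
\zeta'=(c-c_*)v+w\qquad\text{wherever }\zeta=0 .
\end{equation}
If $c\ge c_*$, then $\lambda^2-c\lambda-a>0$ forces $\lambda>1/\sqrt2$, so $\zeta>0$ near $-\infty$. By \eqref{barrier}, $\zeta$ has no first zero. Then $u$ increases forever, which is absurd. Thus $c<c_*$. Finally, $u$ and $v'-cv$ are bounded, and so is $v$.
\end{proof}

The unstable manifold of the origin is a curve, and we have identified the branch on which a pulse lies. Each speed therefore carries at most one pulse. The two lemmas also give compactness.

\begin{cor}\label{cor:limit}
Take pulses with $\ep\to0$, translated arbitrarily. A subsequence converges locally uniformly to a solution, bounded on $\mathbb R$, of the layer equation
\begin{equation}\label{layer}
u''=cu'-f(u)+w
\end{equation}
with constants $c\in[0,c_*]$ and $w\in[0,2]$.
\end{cor}

\section{The layer equation}\label{sec:layer}

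We now list the bounded solutions of \eqref{layer} that can occur as such limits. Put $m=(1+a)/3$ and $w_M=f(m)>0$. Since $f(2m-u)=2w_M-f(u)$, equation \eqref{layer} has the symmetry
\begin{equation}\label{mirror}
(u,w)\mapsto(2m-u,\,2w_M-w).
\end{equation}
Let $w_{\min}<0$ and $w_{\max}=2w_M-w_{\min}$ be the local extreme values of $f$. The equation $f(u)=w$ has a left root $u_-(w)$ for $w>w_{\min}$, a right root $u_+(w)$ for $w<w_{\max}$, and a middle root $u_0(w)$ when both exist. The points $u_\pm$ are saddles. A branch of the stable or unstable manifold of $u_\pm$ is called \emph{inner} if it starts on the side of $m$, and \emph{outer} otherwise. Outer branches are unbounded.

Let $V(u,w)=\int_0^uf-wu$. The energy $v^2/2+V$ has derivative $cv^2$ along \eqref{layer}. For $c>0$, a bounded nonconstant solution therefore joins an equilibrium to one of higher energy.

\begin{lem}\label{lem:layer}
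\begin{enumerate}[(i)]
\item Let $c=0$. The inner branches of $u_-(w)$ form a homoclinic loop if $w<w_M$, connect to $u_+$ if $w=w_M$, and are unbounded if $w>w_M$. Those of $u_+(w)$ are unbounded if $w<w_M$.
\item For $w=0$ and $c>0$, the inner unstable branch of $u_-$ is bounded only if $c=c_*$. For $c=c_*$, that of $u_-(w)$ is bounded only if $w=0$, and that of $u_+(w)$ only if $w=2w_M$. These two orbits, the \emph{front} and the \emph{back}, are monotone and end at the opposite saddle.
\item There is $w_*\in(2w_M,w_{\max})$ such that, for $c=c_*$ and $w\ge w_*$, no bounded solution takes the value $u=\gamma w$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is conservation of energy.

For (ii), suppose the inner unstable branch of $u_-$ turns around. On its way back it has, at each $u$, more energy than on its way out. It therefore passes $u_-$ and goes to $-\infty$. A bounded branch is thus monotone and ends at $u_+$. The speed of a monotone front between the two saddles is unique (Fife and McLeod, 1977). The explicit front $u'=(u-u_-)(u_+-u)/\sqrt2$ has speed $3(m-u_0(w))/\sqrt2$, which is strictly decreasing in $w$ and equals $c_*$ at $w=0$. The statement for $u_+$ follows from \eqref{mirror}.

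For (iii), we first claim that the inner stable branch of $u_-(w)$ is unbounded when $c=c_*$ and $w>2w_M$. By \eqref{mirror} we may consider instead $u_+(w)>1$ with $w<0$. Follow its inner stable branch backward. Where $v=0$, $u<u_+$ and $u\notin(0,1)$, we have $v'<0$. Where $\zeta=0$, we have $\zeta'<0$ by \eqref{barrier}. So the branch stays in $\{v>0,\ \zeta>0,\ u<u_+\}$. It moves to the left and can approach no equilibrium, which proves the claim.

If $w>w_{\max}$, the only bounded solution is $u_-(w)<0$. At $w=w_{\max}$ the function $V$ is strictly decreasing on $[u_-,\infty)$, and $u_-<\gamma w<u_+$ by \eqref{range}. Hence
\[
V(\gamma w,w)>V(u_+,w)\ge V(u_0,w)
\]
for $w\in[w_*,w_{\max}]$, if $w_*$ is close to $w_{\max}$. A bounded solution through $u=\gamma w$ would then tend to $u_-$ as $\xi\to\infty$, contrary to the claim.
\end{proof}

\section{A ratio of two integrals}\label{sec:ratio}

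Slow pulses are governed by the following quantities, taken along the loop of Lemma~\ref{lem:layer}(i) for $w_{\min}<w<w_M$:
\[
A(w)=\int u'^2,\qquad B(w)=\int(u-\gamma w)(u-u_-),\qquad R(w)=\frac{B(w)}{A(w)} .
\]
Note that $R(0)=\rho$.

In this section only, we measure $u$, $\xi$, $w$ and $\gamma$ in units of $\sigma^{1/2}$, $\sigma^{-1/2}$, $\sigma^{3/2}$ and $\sigma^{-1}$, where $\sigma=(1-a+a^2)/3$. This multiplies $R$ by $\sigma$. Keeping the same letters, we have
\[
f(u)=-(u-m)^3+(u-m)+w_M,\qquad s_0<m<1,\qquad s_0:=1/\sqrt3 .
\]
Parametrize the saddle by
\[
u_-=m-s,\qquad w=w_M+s^3-s,\qquad k=\sqrt{3s^2-1},\qquad s_0<s<1 .
\]
The level $w=0$ corresponds to $s=m$. The function $z=u-u_-$ satisfies
\begin{equation}\label{z}
z''=k^2z-3sz^2+z^3,\qquad z'^2=k^2z^2-2sz^3+\tfrac12z^4 .
\end{equation}
Let $P=\int z$. By the second equation,
\[
P=2\sqrt2\,\operatorname{arcosh}\frac{\sqrt2\,s}{\sqrt{1-s^2}},\qquad \frac{dP}{ds}=\frac{4}{k(1-s^2)} .
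\]
Differentiating $A=2\int\sqrt{2(V(u_-,w)-V(u,w))}\,du$ gives $dA/dw=P$, that is, $dA/ds=k^2P$. Since $A\to0$ as $s\to s_0$,
\begin{equation}\label{A}
A=\tfrac43k-(s-s^3)P .
\end{equation}
Put $I_j=\int z^j$. From \eqref{z} we obtain
\[
k^2P-3sI_2+I_3=0,\qquad A=-k^2I_2+3sI_3-I_4=k^2I_2-2sI_3+\tfrac12I_4 .
\]
Hence $I_2=sk^2P-3A$. As $B=I_2+(m-s-\gamma w)P$, it follows that
\begin{equation}\label{R}
R+3=\frac{HP}{A},\qquad H=3s^3-2s+m-\gamma w .
\end{equation}

\begin{lem}\label{lem:sign}
In the original units, $R'(0)$ has the sign of $\gamma_0(a)-\gamma$. Moreover $\gamma_0(a)$ has the sign of $a-a_0$ for some $a_0\in(0,1/2)$.
\end{lem}

\begin{proof}
At $s=m$ we have $H=mk^2$ and $dH/ds=9m^2-2-\gamma k^2$. By \eqref{R},
\[
\frac{m}{R+3}\frac{dR}{ds}=\frac{9m^2-2}{k^2}+\frac{4m}{k(1-m^2)P}-\frac{mk^2P}{A}-\gamma .
\]
The angle in \eqref{theta} satisfies $\chi^2=2m^2/(1-m^2)$. Thus
\[
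m^2=\frac{\chi^2}{\chi^2+2},\qquad k^2=\frac{2\psi^2}{\chi^2+2},\qquad P=2\sqrt2\,\theta,\qquad A=\frac{4\sqrt2\,d}{3(\chi^2+2)^{3/2}},
\]
where $d=\psi(\chi^2+2)-3\theta\chi>0$. The first three terms above become the three terms of the bracket in \eqref{gamma0}. This proves the first statement.

That bracket equals $(\chi^2+2)G(\theta)/(2\theta\psi^2d)$, where
\begin{align*}
G&=\chi\psi^2(\chi^2+2)+4\theta\psi^3-3\theta^2\chi(2\chi^2-1)\\
&=\tfrac1{16}(\cosh5\theta+9\cosh3\theta-10\cosh\theta)+\theta(\sinh3\theta-3\sinh\theta)\\
&\qquad-\tfrac32\theta^2(\cosh3\theta+\cosh\theta).
\end{align*}
So $G=\sum_{n\ge1}G_n\theta^{2n}/(2n)!$ with
\[
G_n=\frac{25^n+9^{n+1}-10}{16}+2n(3^{2n-1}-3)-3n(2n-1)(9^{n-1}+1).
\]
We find $G_1=G_2=0$, $G_3=-864$, $G_4=-15744$ and $G_5=-45504$. For $n\ge6$ we have $25^n/16>3n(2n-1)(9^{n-1}+1)$, by induction from $n=6$, and so $G_n>0$. Therefore $G/\theta^{11}$ increases strictly from $-\infty$ to $+\infty$. Finally, $\theta$ increases from $0$ to $\infty$ as $a$ goes from $0$ to $1/2$.
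\end{proof}

The next lemma turns information at $w=0$ into information on the whole interval.

\begin{lem}\label{lem:global}
If $R'(0)\ge0$, then $R(w)>R(0)$ for $0<w<w_M$, and $R'(w)\ge bw$ for small $w>0$.
\end{lem}

\begin{proof}
Put $\beta=R(0)+\gamma>0$, $\ell=R(0)+3$ and $m_1=m-\gamma w_M$. By \eqref{range}, $0<m_1<1$. Formulas \eqref{A} and \eqref{R} give
\[
(R-R(0))A=qN,\qquad q=m_1+s+\beta(s-s^3),\qquad N=P-\frac{4\ell k}{3q},
\]
where $q>0$ on $[0,1]$. Differentiating,
\[
\frac{dN}{ds}=\frac{4\Pi}{3k(1-s^2)q^2},\qquad
\Pi=3q^2-\ell(1-s^2)\left(1+\beta+3m_1s-3\beta s^2+6\beta s^4\right).
\]
The polynomial $\Pi$ has degree six and no term in $s^5$. The coefficients of $1,s^2,s^4,s^6$ are
\[
3m_1^2-\ell(1+\beta),\quad 3(1+\beta)^2+\ell(1+4\beta),\quad -6\beta(1+\beta)-9\ell\beta,\quad 3\beta^2+6\ell\beta ,
\]
with signs $-,+,-,+$. Whatever the coefficients of $s$ and $s^3$, there are exactly three sign changes. By Descartes' rule, $\Pi$ has at most three positive zeros, counted with multiplicity.

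We have $\Pi(0)<0$, $\Pi(1)>0$ and
\[
\Pi(s_0)=3q(s_0)\,(m-s_0-\gamma w_{\min})>0 .
\]
So one zero lies in $(0,s_0)$. Since $N(s_0)=N(m)=0$, another lies in $(s_0,m)$. If $R'(0)>0$, then $\Pi(m)>0$, so the number of zeros in $(s_0,m)$ is even and equals two. If $R'(0)=0$, then $m$ is the third zero and is simple. In both cases $\Pi>0$ on $(m,1)$, and hence $N>0$ there. In the second case $\Pi'(m)>0$, which gives $R''(0)>0$.
\end{proof}

\section{Passage near the slow manifolds}\label{sec:passage}

We return to \eqref{ode}, with $c$ and $\delta$ as independent parameters. We use the following case of Fenichel (1979, Theorem 9.1), with $c$ adjoined as a constant slow variable. Near a compact piece of either curve of saddles, for $|c|\le1$ and $|\delta|$ small, there is a locally invariant surface $v=\phi^u(u,w;c,\delta)$, with $\phi^u\in C^8$, which for $\delta=0$ is the union of the local unstable manifolds.

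The system is invariant under $(\xi,v,c,\delta)\mapsto(-\xi,-v,-c,-\delta)$. Hence
\[
v=\phi^s(u,w;c,\delta):=-\phi^u(u,w;-c,-\delta)
\]
is also locally invariant, and for $\delta=0$ it consists of the local stable manifolds. We take coordinates $(x,y,w)$, where
\[
(x,y)=(v-\phi^s,\ \phi^u-v)\ \text{ near }u_-,\qquad (x,y)=(\phi^s-v,\ v-\phi^u)\ \text{ near }u_+ .
\]
From here on $x$ denotes this coordinate. Inner branches have $x>0$ or $y>0$.

Fix a small $r>0$. The \emph{left box} is $|x|,|y|\le r$ with $w_{\min}/2\le w\le3$. The \emph{right box} is $|x|,|y|\le r$ with $w$ between $w_{\min}/2$ and a fixed number in $(w_*,w_{\max})$. We have $u<a$ in the left box and $u>a$ in the right box. In both,
\[
x'=\Lambda_1x,\qquad y'=-\Lambda_2y,\qquad w'=\delta(u-\gamma w),\qquad b\le\Lambda_i\le C .
\]
In the time $t$ given by $dt=\Lambda_1d\xi$ this becomes
\begin{equation}\label{box}
\dot x=x,\qquad\dot y=-\Lambda y,\qquad\dot w=\delta\Gamma .
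\end{equation}
An orbit that enters at $(x_0,\pm r,w_0)$ and leaves through $|x|=r$ makes a \emph{stay} of length $T=\log(r/|x_0|)$.

In the right box $\Gamma\ge b$, by \eqref{range}. In the left box the origin has $x=y=0$, and
\begin{equation}\label{Gamma}
\Gamma=-\Gamma_1w+\Gamma_2(x+y),\qquad b\le\Gamma_i\le C .
\end{equation}
An orbit that enters the left box with $0\le w\le2$ therefore tends to the origin if $x_0=0$, and otherwise leaves through $|x|=r$.

The branch of the unstable manifold that carries the pulses leaves the left box at
\[
e^u=(r,0,w^u),\qquad w^u=w^u(c,\delta)>0\ \text{ for }\delta>0 .
\]
This is a strong unstable manifold, so $w^u$ is smooth up to $\delta=0$, and $w^u(c,0)=0$.

We also need the energy relative to the left saddle, $K=v^2/2+V(u,w)-V(u_-(w),w)$. Along \eqref{ode},
\begin{equation}\label{K}
K'=cv^2-\delta(u-\gamma w)(u-u_-(w)).
\end{equation}
For $c=\delta=0$ we have $K=-xy/2$ in the left box. Thus $xy$ is then conserved, and in general
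\begin{equation}\label{Lambda}
\Lambda=1+O(|c|+|\delta|)\qquad\text{in the left box.}
\end{equation}

The first estimate says that a later departure from the left box has more inhibitor than the first one.

\begin{lem}\label{lem:left}
Let $\delta>0$ be small. Suppose an orbit enters the left box at $(re^{-T},r,w_0)$, with $0\le w_0\le2$ and $T\ge T_0$, where $T_0$ is a large constant. Then it leaves at a point $(r,y,w)$ with
\[
0<y\le re^{-bT},\qquad w-w^u\ge b\delta e^{-C\delta T}.
\]
\end{lem}

\begin{proof}
We have $x=re^{t-T}$ and $re^{-Ct}\le y\le re^{-bt}$ for $0\le t\le T$. By \eqref{Gamma}, $w\ge0$ and $\dot w\ge\delta(-Cw+by)$. Hence $w(t)\ge b\delta e^{-C\delta t}$ for $t\ge1$.

Let $w^0(t)$ be the $w$-coordinate of the unstable manifold at the same value of $x$. Then $0<w^0\le C\delta e^{t-T}$. The difference $\omega_0=w-w^0$ satisfies
\[
\omega_0(T/2)\ge b\delta e^{-C\delta T}-C\delta e^{-T/2},\qquad \dot\omega_0\ge-C\delta(|\omega_0|+y).
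\]
Since $\int_{T/2}^Ty\le Ce^{-bT/2}$, integration over $[T/2,T]$ gives the result.
\end{proof}

The second estimate is a form of the exchange lemma of Jones, Kopell and Langer (1991). We include a direct proof.

\begin{lem}\label{lem:right}
Fix $b_1>0$ and let $\ep$ be small. For $i=1,2$, let an orbit with speed $c_i\in[c_*/2,1]$ and $\delta_i=\ep/c_i$ enter the right box at $(x_i,r,w_i)$ and leave it at $(r,Y_i,W_i)$. Assume
\[
0\le w_i\le w_M/2,\qquad 3w_M/2\le W_i\le w_*,\qquad x_1>x_2>0,
\]
and $x_1-x_2\ge b_1\Delta$, where $\Delta=|w_2-w_1|+|c_2-c_1|$. Then $W_2>W_1$ and
\[
|Y_2-Y_1|+|c_2-c_1|=o(W_2-W_1).
\]
\end{lem}

\begin{proof}
Regard the exit data $(Y,W)$ as functions of the length $T$, the entry level and $c$. As $\Gamma\ge b$, we have $\delta T\le C$. Let $(\eta,\zeta)$ be the derivative of $(y(t),w(t))$ with respect to $T$. It vanishes at $t=0$, and since $x=re^{t-T}$,
\[
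\dot\eta=-(\Lambda+y\Lambda_y)\eta+O\big(y(|\zeta|+x)\big),\qquad \dot\zeta=O\big(\delta(|\eta|+|\zeta|+x)\big).
\]
Put $Z(t)=x(t)+\max_{[0,t]}|\zeta|$. The first equation gives $|\eta|\le Ce^{-bt}Z$. The second gives $\max_{[0,t]}|\zeta|\le C\delta\int_0^tZ$. By Gronwall's inequality, $|\zeta|\le C\delta r$ with $C$ independent of $r$. As $r$ is small,
\[
\partial_TW=\delta\Gamma+\zeta(T)\ge b\delta,\qquad |\partial_TY|=|-\Lambda Y+\eta(T)|\le Ce^{-bT}.
\]
The same argument bounds the derivatives with respect to the entry level and $c$ by $C$.

The hypotheses on the levels give $T_1\ge b/\ep$. Also
\[
T_2-T_1=\log\frac{x_1}{x_2}\ge\frac{x_1-x_2}{x_1}\ge\frac{b_1}{r}e^{T_1}\Delta .
\]
Start from the second orbit, decrease $T$ to $T_1$, and then move the entry level and speed to those of the first. All intermediate orbits remain in the box, because $\partial_TW>0$ and $\Delta\le x_1/b_1=o(1)$. We obtain
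\[
W_2-W_1\ge b\ep(T_2-T_1)-C\Delta,\qquad |Y_2-Y_1|\le Ce^{-b/\ep}(T_2-T_1)+C\Delta .
\]
Since $\Delta\le Ce^{-b/\ep}(T_2-T_1)$, the lemma follows.
\end{proof}

The last estimate follows an orbit once around the loop. Its leading term is a Melnikov integral of the kind used by Robinson (1983) and Szmolyan (1991). The reversal symmetry removes the quadratic term, which is needed when $\gamma=\gamma_0(a)$.

\begin{lem}\label{lem:loop}
Fix $\bar w<w_M$. Let $0\le w\le\bar w$, and let $|y|$, $c$ and $\delta$ be small. The orbit leaving the left box at $(r,y,w)$ crosses $u=a$ exactly twice and then re-enters at $(x,r,w+O(\delta))$, where
\begin{equation}\label{loop}
x=\alpha y+D(w),\qquad D(w)=\omega\,\big[\delta R(\tau)-c+E(\tau,c,\delta)\big].
\end{equation}
Here $\alpha=1+O(c+\delta)$, and $\omega(w,c,\delta)\ge b$ is $C^2$. The number $\tau=\tau(w,c,\delta)$ is the $w$-coordinate at the maximum of $u$ on the orbit from $(r,0,w)$, so that $\tau-w=O(\delta)$ in $C^1$. Finally,
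\[
|E|+|\partial_\tau E|=O(c^3+\delta^3),\qquad |\partial_cE|+|\partial_\delta E|=O(c^2+\delta^2).
\]
\end{lem}

\begin{proof}
The transit takes a bounded time, so the map is smooth. For $c=\delta=0$, conservation of $K=-xy/2$ gives $x=y$. This proves the statement about $\alpha$.

Use $(K,\tau)$ as coordinates on the section $v=0$ near the tips of the loops. The surface $y=0$, continued forward, meets this section in a graph $K=K^u(\tau,c,\delta)$, with $K^u(\tau,0,0)=0$. By the reversal symmetry, the surface $x=0$, continued backward, meets it in
\[
K=K^s(\tau,c,\delta)=K^u(\tau,-c,-\delta).
\]

To find the linear part of $K^u$, fix the ratio $c/\delta$ and let $\delta\downarrow0$. Follow the orbit in $y=0$ backward from the tip for $-L\le\xi\le0$, where $L=\delta^{-1/2}$. On this interval $w=\tau+o(1)$ and $|v|+|u-u_-(w)|\le C(\delta+e^{b\xi})$. Hence $K(-L)=O(\delta^2)$, and integrating \eqref{K} gives
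\[
K^u=\tfrac12\big(cA(\tau)-\delta B(\tau)\big)+o(\delta).
\]
The difference $K^s-K^u$ is odd in $(c,\delta)$. By Taylor's formula it equals $A(\tau)[\delta R(\tau)-c+E]$, with $E$ as stated.

The map from the section to the face $y=r$ sends the graph $K=K^s$ to $x=0$. It has $\partial x/\partial K=-2/r$ at $c=\delta=0$. So $x$ is a positive smooth multiple of $K^s-K$, and \eqref{loop} follows.
\end{proof}

\section{On fast pulses}\label{sec:fast}

Apply Corollary~\ref{cor:limit} at the point $e^u$. The limit is a bounded unstable branch of $u_-(0)$. By Lemma~\ref{lem:layer}, speeds of pulses can accumulate only at $0$ and $c_*$ as $\ep\to0$. We call a pulse \emph{fast} if $c>c_*/2$ and \emph{slow} otherwise.

Near $(c,\delta)=(c_*,0)$, the flow along the front defines a smooth map $F_1$ from the exit face of the left box near $(r,0,0)$ to the entry face of the right box near $(0,r,0)$. The back defines a similar map $F_2$ from the right box to the left box, at levels near $2w_M$. At the base points, the $x$-components of these maps satisfy
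\begin{equation}\label{signs}
\partial_cF_1^x<0,\qquad\partial_wF_1^x<0,\qquad\partial_wF_2^x>0 .
\end{equation}
To see this, take $\delta=0$ and write the branches as graphs $v(u)$. Their variation $\eta$ under a change $(dc,dw)$ satisfies
\[
(e^{-c\xi}v\eta)'=e^{-c\xi}v\,(v\,dc+dw)
\]
along the front, where $v>0$. Integrate from $-\infty$ for the unstable branch and from $+\infty$ for the stable branch. An increase of $c$ or $w$ raises the former above the latter, which means $x<0$ in the right box. The third inequality follows from \eqref{mirror}.

An \emph{excursion} is an orbit segment that leaves the left box, is carried by $F_1$ to the right box, stays there, and is carried back by $F_2$. It contains exactly one component of $\{u>a\}$.

\begin{lem}\label{lem:structure}
For small $\ep$, a fast pulse consists of finitely many excursions separated by stays in the left box. All its stays have length at least $b/\ep$, and all its exits are within $o(1)$ of $(r,0,0)$ in the left box or $(r,0,2w_M)$ in the right box.
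\end{lem}

\begin{proof}
At a maximum of $w$ we have $u=\gamma w$. By Corollary~\ref{cor:limit} and Lemma~\ref{lem:layer}(iii), $0<w<w_*$ along every fast pulse. Such a pulse can therefore leave a box only through $|x|=r$.

Take fast pulses with $\ep\to0$, and stays whose lengths tend to infinity. At the exit points $y\to0$, so any limit is a bounded unstable branch. By Lemma~\ref{lem:layer}(ii), the exit points converge to $(r,0,0)$ or $(r,0,2w_M)$, according to the box. In particular there is a constant $T_1$ such that, for small $\ep$, a stay longer than $T_1$ ends with $w<w_M/2$ in the left box and with $w>3w_M/2$ in the right box.

Now argue by induction, starting from the infinite initial stay. A stay of length at least $b/\ep$ ends within $o(1)$ of the stated point. The orbit then enters the other box with $x=o(1)$, at level $o(1)$ on the right or $2w_M+o(1)$ on the left. The new stay is longer than $T_1$. Either it is infinite, or $w$ changes by more than $w_M$ during it; in both cases its length is at least $b/\ep$. The induction ends because the pulse tends to the origin.
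\end{proof}

\begin{lem}\label{lem:fast}
For small $\ep$ there is exactly one fast pulse. It is a $1$-pulse, and its speed is $c_*+O(\ep)$.
\end{lem}

\begin{proof}
Take two fast pulses, possibly the same, with speeds $c_1\le c_2$. We compare the \emph{first} excursion of the former with the \emph{last} excursion of the latter. They start at $(r,0,w^u_1)$ and at some point $(r,y,w)$, where $w_i^u=w^u(c_i,\ep/c_i)$. Put
\[
\Delta_0=(c_2-c_1)+(w-w_2^u).
\]
If the second pulse has only one excursion, then $y=0$ and $w=w_2^u$. Otherwise Lemma~\ref{lem:left}, with $T\ge b/\ep$, gives $w>w_2^u$ and $y=o(w-w_2^u)$. It therefore suffices to show that $\Delta_0=0$.

Suppose $\Delta_0>0$. We have
\[
|y|+|\delta_2-\delta_1|+|w_2^u-w_1^u|=o(\Delta_0).
\]
By \eqref{signs}, the entry data in the right box satisfy $x_1-x_2\ge b\Delta_0$ and $|w_2-w_1|\le C\Delta_0$. Both $x_i$ are positive by Lemma~\ref{lem:structure}. Lemma~\ref{lem:right} shows that $W_2>W_1$, and that all other arguments of $F_2$ differ by $o(W_2-W_1)$.

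By \eqref{signs} again, the second excursion enters the left box with a strictly larger $x$ than the first. But the second enters with $x=0$, being the last one, and the first enters with $x\ge0$ by Lemma~\ref{lem:structure}. This contradiction proves uniqueness and shows that there is only one excursion.

Existence is classical, and we recall the argument. By \eqref{signs}, $F_1^x(e^u)$ changes from positive to negative at some $c_0=c_*+O(\ep)$. As $c\uparrow c_0$, the stay in the right box becomes arbitrarily long. The exit level therefore sweeps across a fixed small interval about $2w_M$, while $c_0-c$ and the exit value of $y$ are exponentially small in $1/\ep$. The function $F_2^x$ has opposite signs at the ends of this interval, and its zero gives a pulse.
\end{proof}

\section{On slow pulses}\label{sec:slow}

For a slow pulse $c=o(1)$, so Lemma~\ref{lem:loop} applies. After its first loop the pulse enters the left box with $x=D(w^u)$. Write $\tau^u=\tau(w^u,c,\delta)$. Since $w^u>0$ and $U>0$, we have
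\begin{equation}\label{tau}
b\delta\le\tau^u\le C\delta .
\end{equation}

\begin{lem}\label{lem:slow1}
For small $\ep$ there is exactly one slow $1$-pulse. Its speed is $c_s=\sqrt{\rho\ep}+O(\ep)$. Every other slow pulse has $D(w^u)>0$ and $c<c_s$.
\end{lem}

\begin{proof}
If $D(w^u)<0$, the orbit leaves through $x=-r$ after a long stay. Along a sequence $\ep\to0$ this would produce a bounded outer branch in Corollary~\ref{cor:limit}. So every slow pulse has $D(w^u)\ge0$. Then \eqref{loop} and Lemma~\ref{lem:speed} give $\delta/\nu\le c\le C\delta$.

If $D(w^u)=0$, the orbit is a $1$-pulse. If $D(w^u)>0$, it leaves through $x=r$ with $y=o(1)$ and $w=O(\delta)$, and crosses $u=a$ again.

Fix $\ep$, put $\delta=\ep/c$, and let $c/\delta$ vary in a compact subinterval of $(0,\infty)$. The bracket in $D(w^u)$ equals $\rho\delta-c+O(\ep)$. Its derivative in $c$ is $-\rho\delta/c-1+o(1)<0$. It has exactly one zero $c_s=\sqrt{\rho\ep}+O(\ep)$, and is positive precisely for $c<c_s$.
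\end{proof}

We again compare the first hump with the last one.

\begin{lem}\label{lem:slow2}
If $\gamma\le\gamma_0(a)$ and $\ep$ is small, every slow pulse is a $1$-pulse.
\end{lem}

\begin{proof}
Otherwise there are slow pulses with $\ep\to0$, $D(w^u)>0$ and $c\le C\delta$. We pass to subsequences freely.

We begin with an observation. Suppose these pulses leave the left box at points $(r,y,w)$, other than $e^u$, with $y\to0$. The preceding stays are finite and their lengths tend to infinity. The limit at their entry points is a bounded stable branch, so they begin on the face $y=+r$. By Lemma~\ref{lem:left},
\begin{equation}\label{inside}
y>0\qquad\text{and}\qquad w>w^u .
\end{equation}

Now consider the final entry into the left box, where $x=0$. The limit there is a bounded stable branch of $u_-(w_\infty)$. By Lemma~\ref{lem:layer}(i), it is the inner branch and $0\le w_\infty\le w_M$.

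\emph{Case 1: $w_\infty<w_M$.} Going backward around the loop, we find an exit $(r,y,w)$ with $y\to0$ and $w\to w_\infty$. It is not $e^u$, because $D(w^u)\ne0$. By \eqref{loop} and \eqref{inside},
\[
D(w)=-\alpha y<0<D(w^u),\qquad \tau:=\tau(w,c,\delta)>\tau^u .
\]
Consequently
\begin{equation}\label{compare}
R(\tau)+\delta^{-1}E(\tau,c,\delta)<\frac c\delta<R(\tau^u)+\delta^{-1}E(\tau^u,c,\delta).
\end{equation}
In the limit $R(w_\infty)\le R(0)$. Lemmas~\ref{lem:sign} and \ref{lem:global} force $w_\infty=0$. On $[\tau^u,\tau]$, Lemma~\ref{lem:global} and \eqref{tau} then give
\[
\partial_\tau(R+\delta^{-1}E)\ge b\delta-C\delta^2>0 .
\]
This contradicts \eqref{compare}.

\emph{Case 2: $w_\infty=w_M$.} The limit is the connection from $u_+$ to $u_-$. So the final entry is preceded by a stay in the right box of length $T\to\infty$. At the start of this stay the limit is a bounded stable branch of $u_+(\tilde w)$, and $\tilde w\le w_M$ because $w$ increases in the right box. By Lemma~\ref{lem:layer}(i), $\tilde w=w_M$ and the branch comes from $u_-$.

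Thus the pulse earlier left the left box at a point $(r,y,w)$ with $y\to0$. There $y\ge0$ by \eqref{inside}, and so
\[
K=-ry/2+O(\delta)\le C\delta .
\]
The two transits between the boxes take bounded time and change $K$ by $O(\delta)$. In the right box,
\[
(u-\gamma w)(u-u_-)\ge b,\qquad |v|\le C(|x|+|y|+\delta).
\]
By \eqref{K}, the stay there changes $K$ by at most $C\delta-b\delta T$. Hence $K/\delta\to-\infty$ at the final entry. But $x=0$ there, so $K=O(\delta)$. This is a contradiction.
\end{proof}

Lemmas~\ref{lem:fast}, \ref{lem:slow1} and \ref{lem:slow2} prove Theorem~\ref{thm1}(i). The statement about $a_0$ is Lemma~\ref{lem:sign}. Parts (i), (ii) and (iv) of Theorem~\ref{thm2} follow from Lemmas~\ref{lem:speed}, \ref{lem:positive}, \ref{lem:fast} and \ref{lem:slow1}.

\section{Existence of $n$-pulses}\label{sec:npulses}

In this section $\gamma>\gamma_0(a)$, so $R'(0)<0$. We add up the changes of energy over successive loops, as in the multi-pulse Melnikov theory of Soto-Trevi\~no and Kaper (1996). To reach every $n$ at one value of $\ep$, we use long stays in the left box, during which $w$ decays. Put
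\[
h=\sqrt{\ep/\rho},\qquad P_0=\int U,\qquad \kappa=-\omega(0,0,0)R'(0)>0,\qquad Q=\kappa P_0 .
\]

Follow the unstable manifold from $(r,y_0,w_0)=e^u$. Let $x_j$ be its $x$-coordinate at the end of the $j$th loop. If $x_j>0$, let $(r,y_j,w_j)$ be the next exit. These quantities are continuous in $c$ where defined. If $x_1,\dots,x_{n-1}>0$ and $x_n=0$, the orbit is an $n$-pulse.

By the proof of Lemma~\ref{lem:slow1}, there is an interval $J_1$ of length $O(h^2)$, ending at $c_s$, on which $x_1=D(w^u)$ runs over $[0,Qh^2]$. On $J_1$ we have $\delta=h+O(h^2)$ and $c=\rho h+O(h^2)$.

\begin{lem}\label{lem:step}
Let $c\in J_1$. Suppose that $0<x_j\le Qh^2$ and
\begin{equation}\label{hyp}
0\le y_{j-1}\le2Qh^2,\qquad w^u\le w_{j-1}\le w^u+2P_0h .
\end{equation}
Then $w^u<w_j\le Ch$, and the following hold uniformly in $j$.
\begin{enumerate}[(i)]
\item If $x_j\le h^3$, then $0<y_j\le2h^3$.
\item If $x_j\ge h^3$, then $y_j=(1+o(1))x_j$ and $w_j=w_{j-1}+(P_0+o(1))h$.
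\item $x_{j+1}=(1+o(1))y_j+x_1-(\kappa+o(1))h\,(w_j-w^u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside the box $u\ge b$ on this loop, so $w$ increases there, by $O(h)$. Lemma~\ref{lem:left} and \eqref{Gamma} then give $w^u<w_j\le Ch$.

By \eqref{Lambda}, $y_j=x_j\exp O(hT)$ with $T=\log(r/x_j)$. This gives (i) and the first part of (ii).

Next, $w_j-w_{j-1}=\delta\int(u-\gamma w)\,d\xi$, taken between the two exits. In the box the integrand is $O(h+x+y)$. If $x_j\ge h^3$, then $T\to\infty$ and $hT\to0$, so the integral converges to $\int U=P_0$. This completes (ii).

Finally, for $w=O(h)$ the bracket in \eqref{loop} is $O(h^2)$. Hence $D'(w)=-(\kappa+o(1))h$, which gives (iii).
\end{proof}

We say that a function \emph{crosses} a closed interval if it equals $0$ at one end, equals $h^3$ at the other, and lies strictly between these values inside.

\begin{lem}\label{lem:nested}
For small $\ep$ there are closed intervals $J_1\supset J_2\supset J_3\supset\cdots$ with the following property for every $n\ge2$. On $J_n$ we have $x_1,\dots,x_{n-1}>0$, condition \eqref{hyp} holds with $j=n$, and $x_n$ crosses $J_n$.
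\end{lem}

\begin{proof}
On the part of $J_1$ where $x_1\ge h^3$, Lemma~\ref{lem:step} gives
\[
x_2=2x_1-Qh^2+o(h^2).
\]
This is negative when $x_1=h^3$, and larger than $h^3$ when $x_1=Qh^2$. So $x_2$ crosses a subinterval $J_2$. Condition \eqref{hyp} holds there with $j=2$, and
\begin{equation}\label{x1}
x_1=\left(\tfrac12Q+o(1)\right)h^2\qquad\text{on }J_2 .
\end{equation}

Suppose $J_n$ has been found. At the end where $x_n=h^3$, Lemma~\ref{lem:step} gives $w_n-w^u\ge(P_0+o(1))h$. By \eqref{x1},
\[
x_{n+1}\le\left(-\tfrac12Q+o(1)\right)h^2<0 .
\]

At the other end the orbit tends to the origin. As $c$ approaches that end, with $\ep$ fixed, the orbit passes arbitrarily close to this hyperbolic equilibrium. Since $x_n>0$, it then follows the unstable branch through $e^u$. Hence $y_n\to0$, $w_n-w^u\to0$ and $x_{n+1}-x_1\to0$. By \eqref{x1}, $x_{n+1}>h^3$ near this end.

It follows that $x_{n+1}$ crosses a closed interval $J_{n+1}$ in the interior of $J_n$. On $J_{n+1}$ we have $x_n>0$ and $0<y_n\le2h^3$. Since $x_{n+1}\ge0$ there, Lemma~\ref{lem:step}(iii) and \eqref{x1} give
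\[
0<w_n-w^u\le\left(\tfrac12P_0+o(1)\right)h .
\]
Thus \eqref{hyp} holds with $j=n+1$. None of the error terms depends on $n$, so the induction continues indefinitely for one fixed small $\ep$.
\end{proof}

The end of $J_n$ at which $x_n=0$ is the speed of an $n$-pulse. It lies in $J_1$, and hence within $O(\ep)$ of $c_s$. This proves Theorem~\ref{thm1}(ii) and Theorem~\ref{thm2}(iii), and completes the proof of both theorems.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item G. A. Carpenter (1977). A geometric approach to singular perturbation problems with applications to nerve impulse equations. \emph{J. Differential Equations} 23, 335--367.
\item P. Carter and B. Sandstede (2018). Unpeeling a homoclinic banana in the FitzHugh--Nagumo system. \emph{SIAM J. Appl. Dyn. Syst.} 17, 236--349.
\item C.-N. Chen and Y. S. Choi (2015). Traveling pulse solutions to FitzHugh--Nagumo equations. \emph{Calc. Var. Partial Differential Equations} 54, 1--45.
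\item Y.-S. Choi and J. Lee (2019). Existence of standing pulse solutions to a skew-gradient system. arXiv:1910.13544.
\item B. Deng (1991). The existence of infinitely many traveling front and back waves in the FitzHugh--Nagumo equations. \emph{SIAM J. Math. Anal.} 22, 1631--1650.
\item J. W. Evans, N. Fenichel and J. A. Feroe (1982). Double impulse solutions in nerve axon equations. \emph{SIAM J. Appl. Math.} 42, 219--234.
\item N. Fenichel (1979). Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31, 53--98.
\item P. C. Fife and J. B. McLeod (1977). The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.} 65, 335--361.
\item R. FitzHugh (1961). Impulses and physiological states in theoretical models of nerve membrane. \emph{Biophys. J.} 1, 445--466.
\item G. Flores (1991). Stability analysis for the slow travelling pulse of the FitzHugh--Nagumo system. \emph{SIAM J. Math. Anal.} 22, 392--399.
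\item S. P. Hastings (1976). On the existence of homoclinic and periodic orbits for the FitzHugh--Nagumo equations. \emph{Quart. J. Math. Oxford} 27, 123--134.
\item S. P. Hastings (1982). Single and multiple pulse waves for the FitzHugh--Nagumo equations. \emph{SIAM J. Appl. Math.} 42, 247--260.
\item C. K. R. T. Jones (1984). Stability of the travelling wave solution of the FitzHugh--Nagumo system. \emph{Trans. Amer. Math. Soc.} 286, 431--469.
\item C. K. R. T. Jones, N. Kopell and R. Langer (1991). Construction of the FitzHugh--Nagumo pulse using differential forms. In \emph{Patterns and Dynamics in Reactive Media}, IMA Vol. Math. Appl. 37, Springer, 101--115.
\item M. Krupa, B. Sandstede and P. Szmolyan (1997). Fast and slow waves in the FitzHugh--Nagumo equation. \emph{J. Differential Equations} 133, 49--97.
\item H. P. McKean (1970). Nagumo's equation. \emph{Adv. Math.} 4, 209--223.
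\item J. Nagumo, S. Arimoto and S. Yoshizawa (1962). An active pulse transmission line simulating nerve axon. \emph{Proc. IRE} 50, 2061--2070.
\item C. Robinson (1983). Sustained resonance for a nonlinear system with slowly varying coefficients. \emph{SIAM J. Math. Anal.} 14, 847--860.
\item C. Soto-Trevi\~no and T. J. Kaper (1996). Higher-order Melnikov theory for adiabatic systems. \emph{J. Math. Phys.} 37, 6220--6249.
\item P. Szmolyan (1991). Transversal heteroclinic and homoclinic orbits in singular perturbation problems. \emph{J. Differential Equations} 92, 252--281.
\item E. Yanagida (1985). Stability of fast travelling pulse solutions of the FitzHugh--Nagumo equations. \emph{J. Math. Biol.} 22, 81--104.
\item E. Yanagida (1987). Branching of double pulse solutions from single pulse solutions in nerve axon equations. \emph{J. Differential Equations} 66, 243--262.
\end{list}

\end{document}
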